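# The spectral determinant of every quasiplatonic hyperbolic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalvin recently evaluated the determinant of the hyperbolic Laplacian on the Bolza surface and the Klein quartic. We prove an exact formula for every closed surface uniformized by a subgroup of a triangle group. The determinant is the product of a period determinant, a Hurwitz-zeta constant and an explicitly given algebraic number. For all abelian covers of the sphere branched at three points, we reduce it to Gamma and Hurwitz zeta values. This class contains Kalvin's two surfaces, all Fermat curves, and surfaces of every genus $g\ge2$. We also evaluate Bring's curve and the Fricke–Macbeath curve.

## 1. Introduction

Let $\det\Delta_Y$ be the zeta-regularized product of the nonzero Laplace eigenvalues of $Y$. For a closed hyperbolic surface of genus $g$,
$$\det\Delta_Y=(2\pi e^{4\zeta'(-1)-1/2})^{g-1}Z_Y'(1),$$
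where $Z_Y$ is the Selberg zeta function [S]. Each formula below therefore also evaluates $Z_Y'(1)$.

### Previous results

Kalvin [K1] found closed formulas for the Bolza surface and the Klein quartic. His method needs a relation among permutation characters that leaves only quotients of genus zero and one. He notes that it would apply to five more surfaces of genus at most three. I know of no other closed evaluation for a smooth compact hyperbolic surface.

Related results concern other settings.

- Triangle orbifolds are treated in [K3] and [AB], some noncompact modular curves in [F] and [FP], and flat conical metrics in genus two in [K4].
- Theta-function formulas hold in every genus [KK, W, K4]. For the hyperbolic metric they leave theta values and an integral unevaluated.
- For cyclic and abelian covers, Thomae-type formulas give the dependence on the branch points up to constants [BR, KZ].

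### New results

Put
$$\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)},\qquad \Phi(x)=\zeta'(-1,x)+\zeta'(-1,1-x),\qquad \Phi(0)=2\zeta'(-1),$$
where $\zeta'(s,x)$ is the $s$-derivative of the Hurwitz zeta function. For a hyperbolic signature $(m_0,m_1,m_\infty)$, put $a_j=1/m_j$ and $v=\frac12(1-a_0-a_1-a_\infty)$. Define
$$\mathcal Z=\Phi(v)-\Phi(0)+\sum_j\big(\Phi(a_j+v)-\Phi(a_j)\big),$$
$$\mathcal E=\mathcal E(m_0,m_1,m_\infty)=\exp\Big(v\big(4\zeta'(-1)-\tfrac12\big)-\tfrac13\mathcal Z\Big).$$

**Theorem A.** Let $Y$ be a surface of genus $g$ uniformized by a torsion-free subgroup of index $d$ in the cocompact triangle group $(m_0,m_1,m_\infty)$. Let $\omega_1,\dots,\omega_g$ be a basis of its holomorphic 1-forms. Then
$$\det\Delta_Y=(g-1)\,\mathcal A\;\mathcal E^{\,d}\,\det\Big(\frac{i}{2\pi}\int_Y\omega_k\wedge\overline{\omega_l}\Big),$$
where $\mathcal A>0$ is given by the finite formula (2.2). If the $\omega_k$ are defined over $\overline{\mathbb Q}$, then $\mathcal A$ is algebraic.

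Quasiplatonic surfaces are the case of normal subgroups. Arithmetic Riemann–Roch and the height formula of [AB] suggest such a formula up to an unknown algebraic factor. Theorem A determines that factor exactly, without an integral model.

An abelian cover of $\mathbb P^1_t$ branched over $0,1,\infty$ corresponds to a finite group $\Lambda$ of triples $(x_0,x_1,x_\infty)\in(\mathbb Q/\mathbb Z)^3$ with sum zero. Its function field is generated by the functions $t^{x_0}(t-1)^{x_1}$. Its degree is $n=|\Lambda|$, and its ramification index $m_j$ is the order of the $j$-th projection of $\Lambda$.

**Theorem B.** For every such cover $X$ of genus at least two,
$$\det\Delta_X=v\,\Big(\mathcal E\prod_j m_j^{1/(6m_j)}\Big)^{n}\prod_x\gamma(x_0)\gamma(x_1)\gamma(x_\infty).$$
The last product runs over the $x\in\Lambda$ having representatives $0<x_j<1$ with sum $1$.

In the next statement, $\mathbf K(k)$ is the complete elliptic integral of modulus $k$.

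**Theorem C.**

1. For the Fermat curve $F_N$ of degree $N\ge4$ and genus $g$,
$$\det\Delta_{F_N}=\frac{N-3}{2N}\,N^{N/2}\,\mathcal E(N,N,N)^{N^2}\prod_{a=1}^{N-1}\Gamma(a/N)^{3(N-2a)}.$$
As $N\to\infty$, $(\det\Delta_{F_N})^{1/g}\to2^{2/9}e^{1/2}$.

2. For the Fricke–Macbeath curve, the Hurwitz surface of genus 7,
$$\det\Delta=3\cdot2^{8/3}\,7^{31/6}\,\mathcal E(2,7,7)^{56}\left(\frac{2\,\mathbf K(k)\,\mathbf K(\sqrt{1-k^2})}{\pi\sin\frac{2\pi}7\sin\frac{3\pi}7}\right)^{7},\qquad k^2=\frac{\sin(\pi/7)}{\sin(3\pi/7)}.$$

3. For Bring's curve, of genus 4, with $\beta=\gamma(\frac15)\gamma(\frac25)^2$,
$$\det\Delta=\frac{3\,\mathcal E(4,4,5)^{20}}{2^{4/15}\,5^{1/3}}\left(\beta\,{}_2F_1(\tfrac25,\tfrac25;\tfrac35;\tfrac12)^2-\frac{25}{2^{14/5}\beta}\,{}_2F_1(\tfrac45,\tfrac45;\tfrac75;\tfrac12)^2\right)^4.$$

4. For the curve $y^2=x^8+14x^4+1$,
$$\det\Delta=2^{4/3}\,3^{11/6}\,\mathcal E(2,6,6)^{24}\Big(\tfrac4\pi\,\mathbf K(\tfrac12)\,\mathbf K(\tfrac{\sqrt3}2)\Big)^3.$$

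Theorems B and C(4) evaluate all eleven quasiplatonic surfaces of genus two and three.

### Method

If a finite group $G$ acts isometrically on $X$, then $|G|\log\det\Delta_{X/G}-\log\det\Delta_X$ is the sum of the equivariant log-determinants of the elements $\sigma\ne1$. We compute each term by multiplying differentials by a meromorphic eigenfunction of $\sigma$. This is the localization idea behind Lefschetz formulas, in particular the arithmetic one of Köhler and Rössler [KR].

The analytic inputs are Bismut's equivariant anomaly and immersion formulas [B] and Kalvin's conical anomaly formula [K2]. Their local constants are eliminated by comparison with the map $z\mapsto z^m$.

## 2. The algebraic factor

Let $f:X\to\mathbb P^1_t$ be a Galois cover with group $G$ of order $n$. Let $p_1,\dots,p_r,p_\infty=\infty$ include the branch values, with ramification indices $m_j\ge1$. Sums over $j$ include $\infty$ unless stated otherwise.

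At a point $p\in X$ of ramification index $e$, choose a coordinate $z_p$ with $z_p^e=f-f(p)$, or $z_p^e=1/f$ at a pole. For $\sigma\in G$, the function $\sigma^*z_{\sigma p}$ is a root of unity times $z_p$. For $p$ in the fixed set $X^\sigma$, write $\sigma^*z_p=\varepsilon_pz_p$.

Let $K$ be the canonical bundle. Fix any $G$-invariant hermitian inner product $(\,,)_0$ on $\Omega=H^0(X,K)$.

For $\sigma\ne1$, choose:

- a nonzero meromorphic function $u$ with $\sigma^*u=\varepsilon u$ and $\varepsilon\neq1$;
- a $\sigma$-invariant effective divisor $D=\sum\nu_p\,p$ such that $D'=D-\operatorname{div}u$ is effective, and $D,D'$ have the same support $S\supset X^\sigma$.

Let $u_p$ be the leading Laurent coefficient of $u$ in the coordinate $z_p$.

Let $\mathcal P_D$ be the space of principal parts, with orthonormal basis $z_p^{-j}dz_p$ for $p\in S$ and $1\le j\le\nu_p$. Put $V_D=H^0(K(D))$. There is an exact sequence
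$$0\to\Omega\to V_D\to\mathcal P_D\xrightarrow{\ \sum\operatorname{res}\ }\mathbb C\to0.$$
Choose a $\sigma$-stable complement to $\Omega$ in $V_D$, declare it orthogonal to $\Omega$, and give it the inner product of $\mathcal P_D$. The resulting volume on each eigenspace $V_{D,\xi}$ of $\sigma^*$ is independent of the complement. Do the same for $D'$.

Multiplication by $u$ is an isomorphism $V_{D,\xi}\to V_{D',\varepsilon\xi}$. Let $\delta_\xi$ be the squared modulus of its determinant in orthonormal bases. Define
$$A(\sigma)=-\log|S|+\frac{\varepsilon}{1-\varepsilon}\left(\sum_\xi\xi\log\delta_\xi-\sum_{p\in X^\sigma}\frac{\varepsilon_p^{1-\nu_p}}{1-\varepsilon_p}\log|u_p|^2\right).\tag{2.1}$$
Proposition 3.1 will show that $A(\sigma)$ does not depend on $u$ or $D$.

Let $H\le G$ act freely, and put $Y=X/H$ and $d=[G:H]$. View a basis $\omega_1,\dots,\omega_g$ of holomorphic forms on $Y$ as a basis of $\Omega^H$. Define
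$$\begin{aligned}\log\mathcal A={}&(g+1)\log|H|-d\log n+d\sum_j\Big(\frac12-\frac1{3m_j}\Big)\log m_j\\&-\log\det\big((\omega_k,\omega_l)_0\big)-\frac1{|H|}\sum_{\sigma\in G\setminus H}A(\sigma).\end{aligned}\tag{2.2}$$
In Theorem A, $X$ is the surface uniformized by the normal core of the given subgroup, and $f$ is branched over $0,1,\infty$.

**Lemma 2.1.** If the cover and the $\omega_k$ are defined over $\overline{\mathbb Q}$, then $\mathcal A$ is a positive algebraic number.

*Proof.* Choose all data over $\overline{\mathbb Q}$, obtaining $(\,,)_0$ by averaging. Then $\delta_\xi$ and $|u_p|^2$ are positive algebraic numbers.

Use the same $u$ and $D$ for all generators of a cyclic subgroup. In the sum of (2.1) over these generators, the coefficient of each logarithm is a trace from a cyclotomic field to $\mathbb Q$, so it is rational. The set $G\setminus H$ is a disjoint union of such sets of generators. ∎

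**Example 2.2.** Let $X=\mathbb P^1_z$, $f=z^m$ and $\sigma^*z=\varepsilon z$. Take $u=z$ and $D=2\cdot0+\infty$. The forms $dz/z^2,\ dz/z$ have squared norms $1,2$, and their images have squared norms $2,1$. Also $|u_p|=1$ at both fixed points. Hence
$$A(\sigma)=-\log2+\frac{\varepsilon}{1-\varepsilon}(\varepsilon^{-1}-1)\log2=0.$$
For $H=1$ this gives $\mathcal A=m^{-2/3}$.

## 3. Equivariant determinants

Give $X$ a smooth $\sigma$-invariant metric $\rho|dz|^2$. Let $\rho_p$ be its density at $p$ in the coordinate $z_p$, and write $d^2z$ for Lebesgue measure. Put
$$T(\sigma)=-\partial_s|_{s=0}\operatorname{Tr}'(\sigma^*\Delta^{-s}),\qquad\theta(\sigma)=T(\sigma)-\log\frac{\operatorname{Area}X}{4\pi^2},$$
where the prime omits the kernel. Define the positive operator $N$ on $\Omega$ by
$$(N\omega,\omega')_0=\langle\omega,\omega'\rangle_X:=\frac i2\int_X\omega\wedge\overline{\omega'}.$$
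It commutes with $G$.

**Proposition 3.1.** There is a universal function $\kappa$ on the nontrivial roots of unity such that, for $\sigma\ne1$,
$$\theta(\sigma)=\operatorname{Tr}(\sigma^*\log N)+A(\sigma)-\sum_{p\in X^\sigma}\Big(\kappa(\varepsilon_p)+\frac{\log\rho_p}{|1-\varepsilon_p|^2}\Big).$$

### The results of Bismut that we use

Let $(L,h)$ be a $\langle\sigma\rangle$-equivariant hermitian holomorphic line bundle. For $p\in X^\sigma$, let $\ell_p$ be the eigenvalue of $\sigma^*$ on the fibre $L_p$. Use the norms
$$\|s\|^2=\int|s|_h^2\,\rho\,d^2z,\qquad\|s\,d\bar z\|^2=4\int|s|_h^2\,d^2z.$$
With these norms $\bar\partial^*\bar\partial=\Delta$ on functions. Define $T_L(\sigma)$ as above, using $\bar\partial^*\bar\partial$ on sections of $L$.

Given reference norms on the lines $\lambda_\xi(L)=\det H^0(L)_\xi\otimes(\det H^1(L)_\xi)^{-1}$, put
$$Q(L)=T_L(\sigma)-\sum_\xi\xi\log\frac{\|\cdot\|^2_{L^2,\lambda_\xi}}{\|\cdot\|^2_{\mathrm{ref},\lambda_\xi}}.$$
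Up to sign, this is the logarithm of the equivariant Quillen metric relative to the reference norms.

**(B1) Anomaly formula** [B, §2]. Replacing $(h,\rho)$ by invariant metrics $(e^\phi h,e^\tau\rho)$ changes $Q(L)$ by
$$-\sum_{p\in X^\sigma}\ell_p\Big(\frac{\phi(p)}{1-\varepsilon_p}+\frac{\tau(p)}{|1-\varepsilon_p|^2}\Big).$$

To confirm the conventions, note that the first variation of $Q$ is the small-time limit of
$$-\operatorname{Tr}\big(\sigma^*(\phi+\tau)e^{-t\bar\partial^*\bar\partial}\big)+\operatorname{Tr}\big(\sigma^*\phi\,e^{-t\bar\partial\bar\partial^*}\big).$$
The two traces localize at the fixed points, with weights $\ell_p/|1-\varepsilon_p|^2$ and $\ell_p\bar\varepsilon_p/|1-\varepsilon_p|^2$.

**(B2) Immersion formula** [B, Theorem 0.1]. Let $O$ be a $\langle\sigma\rangle$-orbit. Give $L$ and $L(-O)$ invariant metrics satisfying two conditions:

- The inclusion $L(-O)\to L$ is isometric at each fixed point outside $O$.
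- At each $p\in O$, we have $\rho_p=1$ and $|z_pe|_{L(-O)}=|e|_L$ for a local frame $e$ of $L$.

Choose reference norms that make the canonical isomorphisms $\lambda_\xi(L)\cong\lambda_\xi(L(-O))\otimes\det(L|_O)_\xi$ isometric. Then
$$Q(L)-Q(L(-O))=\begin{cases}\ell_p\,R(\varepsilon_p),&O=\{p\},\\0,&|O|>1,\end{cases}$$
where $R$ is a universal function.

This is Bismut's theorem for the resolution $L(-O)\to L$ of $L|_O$; the second condition is his assumption (A). His formula expresses the difference by integrals of local characteristic forms and currents over $X^\sigma$ and $O^\sigma$, which here are finite sets. At a fixed point outside $O$, the resolution is an isometry and contributes zero. At a fixed point in $O$, the hermitian data are determined by $(\varepsilon_p,\ell_p)$, and the contribution is linear in $\ell_p$. By (B1), constant changes in the normalization of the norms affect only $R$.

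### Proof of Proposition 3.1

Give $K$ the metric $|dz|^2=1/\rho$. Apply (B1) with $\phi=-\tau$ and $\ell_p=\varepsilon_p$. It shows that a conformal change alters $Q(K)$ by $-\sum_p\tau(p)/|1-\varepsilon_p|^2$. In view of (3.1) below, we may therefore assume $\rho_p=1$ for all $p\in S$.

The operator $\partial$ identifies the nonzero spectrum on functions with that on sections of $K$, equivariantly. Hence $T_K(\sigma)=T(\sigma)$.

As reference norms, use $(\,,)_0$ on $H^0(K)$ and the quotient norm from $\mathcal P_D$ on $H^1(K)$. The class of total residue $1$ has squared reference norm $1/|S|$. Its harmonic representative is $w\,d\bar z\otimes dz$ with $|w|=\pi\rho/\operatorname{Area}X$. Its squared $L^2$ norm is therefore $4\pi^2/\operatorname{Area}X$. Thus, for any invariant metric,
$$Q(K)=\theta(\sigma)-\operatorname{Tr}(\sigma^*\log N)+\log|S|.\tag{3.1}$$

Pass from $K$ to $K(D)$ by adding one orbit at a time. On each intermediate bundle, take an invariant metric in which the local generator $z_p^{-j}dz_p$ has norm one at each $p\in S$. Determinant isomorphisms are compatible with filtrations, so the resulting reference volumes on $V_D$ are those of Section 2.

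Put $\kappa(\varepsilon)=R(\varepsilon)/(1-\varepsilon^{-1})$ and $Q_0=Q(K)+\sum_{p\in X^\sigma}\kappa(\varepsilon_p)$. By (B2),
$$Q(K(D))=Q(K)+\sum_{p\in X^\sigma}R(\varepsilon_p)\sum_{j=1}^{\nu_p}\varepsilon_p^{1-j}=Q_0-\sum_{p\in X^\sigma}\kappa(\varepsilon_p)\varepsilon_p^{-\nu_p}.$$
The same holds for $D'$, with $\nu_p'=\nu_p-\operatorname{ord}_pu$. At a fixed point, $\varepsilon=\varepsilon_p^{\operatorname{ord}_pu}$. Consequently
$$Q(K(D'))-\varepsilon\,Q(K(D))=(1-\varepsilon)Q_0.\tag{3.2}$$

On the other hand, $u:K(D)\to K(D')$ is an isomorphism that multiplies all eigenvalues of $\sigma^*$ by $\varepsilon$. Pulling back by $u$ multiplies the squared reference norm on $\lambda_\xi$ by $\delta_\xi$. It multiplies the metric $h$ at a fixed point by $|u_p|^2$. So (B1) gives
$$Q(K(D'))=\varepsilon\Big(Q(K(D))+\sum_\xi\xi\log\delta_\xi-\sum_{p\in X^\sigma}\frac{\varepsilon_p^{1-\nu_p}}{1-\varepsilon_p}\log|u_p|^2\Big).$$
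Comparison with (3.2) gives $Q_0=A(\sigma)+\log|S|$. Together with (3.1), this proves the proposition. ∎

## 4. Comparison with the quotient sphere

For a smooth or conical surface $M$, put
$$F(M)=\log\frac{4\pi^2\det\Delta_M}{\operatorname{Area}M},$$
using the Friedrichs Laplacian.

Let $e^{2\varphi}|dt|^2$ be a metric on $\mathbb P^1$ of curvature $\mathcal K=\pm1$, with cone angle $2\pi a_j$ at $p_j$. Define its regular parts $\varphi_j$ by
$$\varphi=(a_j-1)\log|t-p_j|+\varphi_j+o(1)\qquad(t\to p_j\neq\infty),$$
$$\varphi=-(a_\infty+1)\log|t|+\varphi_\infty+o(1)\qquad(t\to\infty).$$
Its Liouville action is
$$I(\varphi)=\frac{\mathcal K}{2\pi}\int\varphi\,e^{2\varphi}d^2t+\sum_j(a_j-1)\varphi_j+2\varphi_\infty.$$

The round metric has potential $\psi=\log\frac2{1+|t|^2}$ and action $I(\psi)=4\log2-2$. Its log-determinant is $\frac12-4\zeta'(-1)$ [OPS]. Hence
$$c_0:=F(\psi)+\tfrac16I(\psi)=\tfrac16-4\zeta'(-1)+\log\pi+\tfrac23\log2.$$

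Kalvin's anomaly formula [K2, Theorem 1.1] states that, for a universal function $C$,
$$\begin{aligned}F(\varphi)-F(\psi)={}&-\frac1{12\pi}\int(\varphi-\psi)(\mathcal Ke^{2\varphi}+e^{2\psi})\,d^2t\\&+\frac16\sum_j(a_j-1)\Big(\frac{\varphi_j}{a_j}-\psi_j\Big)-\sum_jC(a_j-1).\end{aligned}$$
Green's identity gives
$$\frac1{2\pi}\int(\varphi e^{2\psi}-\mathcal K\psi e^{2\varphi})\,d^2t=2\varphi_\infty-2\psi_\infty-\sum_j(a_j-1)\psi_j.$$
Combining the two,
$$F(\varphi)=c_0-\frac16I(\varphi)+\frac16\sum_j\Big(a_j-\frac1{a_j}\Big)\varphi_j-\sum_jC(a_j-1).\tag{4.1}$$

**Proposition 4.1.** In the setting of Section 2, suppose $X$ has a $G$-invariant metric of curvature $\pm1$. Let $e^{2\varphi}|dt|^2$ be the quotient metric. Then
$$F(Y)=\log\big(\mathcal A\det\langle\omega_k,\omega_l\rangle_Y\big)+(1-g)c_0-\frac d6I(\varphi).$$

*Proof.* The Friedrichs spectrum of a quotient is the invariant part of the spectrum of $X$ [K1, §2.1]. Hence, for every subgroup $H'\le G$,
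$$F(X/H')=\log|H'|+\frac1{|H'|}\sum_{\sigma\in H'}\theta(\sigma).$$
Applying this to $H$ and $G$ gives
$$F(Y)=dF(\varphi)-d\log n+\log|H|-\frac1{|H|}\sum_{\sigma\notin H}\theta(\sigma).$$

Insert Proposition 3.1. Since $\Omega^G=0$, the trace terms contribute
$$\log\det(N|_{\Omega^H})=g\log|H|+\log\det\langle\omega_k,\omega_l\rangle_Y-\log\det\big((\omega_k,\omega_l)_0\big).$$

Every nontrivial element with a fixed point lies outside $H$. There are $n/m_j$ points over $p_j$, and at each of them $\log\rho_p=2\varphi_j+2\log m_j$. Also
$$\sum_{\varepsilon^m=1,\ \varepsilon\ne1}|1-\varepsilon|^{-2}=\frac{m^2-1}{12}.$$
So the fixed points over $p_j$ contribute $\frac d6(m_j-1/m_j)\varphi_j$, plus $d$ times a universal function of $m_j$. The first term cancels the corresponding term from (4.1). Therefore
$$F(Y)=\log\big(\mathcal A\det\langle\omega_k,\omega_l\rangle_Y\big)+d\Big(c_0-\frac16I(\varphi)+\sum_jB(m_j)\Big)\tag{4.2}$$
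for a universal function $B$.

To find $B$, apply (4.2) to Example 2.2 with the round metric and $H=1$. Here
$$\varphi(z^m)=\psi(z)-\log m-(m-1)\log|z|,\qquad\varphi_0=\varphi_\infty=\log(2/m).$$
Since $\log|z|$ has mean zero on the round sphere, $mI(\varphi)=I(\psi)-4\log m$. With $\mathcal A=m^{-2/3}$, equation (4.2) becomes $c_0=mc_0+2mB(m)$. Thus
$$B(m)=-\tfrac12(1-1/m)c_0.$$
By Riemann–Hurwitz, $d\big(c_0+\sum_jB(m_j)\big)=(1-g)c_0$. ∎

## 5. The Liouville action and the proof of Theorem A

The next lemma is known in other normalizations [ZZ; K3, Theorem 1.2; AB, Theorem 1.1]. We include a variational derivation, in the spirit of those papers, to fix the constants.

**Lemma 5.1.** The metric of curvature $-1$ with cone angles $2\pi a_j$ at $0,1,\infty$ satisfies
$$I(\varphi)=2\mathcal Z+2v(1-\log4).$$

*Proof.* The Schwarz triangle map gives the classical formula [ZZ, KRS]
$$e^{2\varphi_\infty}=\frac{4\,\gamma(a_\infty+v)}{\gamma(a_\infty)^2\,\gamma(v)\,\gamma(a_0+v)\,\gamma(a_1+v)}.\tag{5.1}$$
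Fix $a_0,a_1$ and vary $v$, with $a_\infty=1-a_0-a_1-2v>0$. Let $\mu_v=e^{2\varphi}/(4\pi v)$, a probability density. Put
$$W(t)=\sum_{j=0,1}(a_j-1)\log|t-j|,\qquad U(t)=\int\log|t-s|\,d\mu_v(s),\qquad J=\int U\,d\mu_v.$$
The Liouville equation and the asymptotics of $\varphi$ give
$$\varphi=W+2vU+\varphi_\infty,\qquad\varphi_j=2vU(j)+\varphi_\infty\quad(j=0,1).\tag{5.2}$$
Substitution into the definition of $I$ yields $I=-4v(vJ+\varphi_\infty)$.

Let $\mu_0$ be the probability density proportional to $e^{2W}$. For $\mu$ in the family $(\mu_w)_{w\ge0}$, define
$$M_v(\mu)=\int(\log\mu-2W)\,d\mu-2v\iint\log|t-s|\,d\mu\,d\mu.$$
These integrals converge, because the densities have power-law behaviour at $0,1,\infty$. By (5.2),
$$M_v(\mu)-M_v(\mu_v)=\int\log\frac{\mu}{\mu_v}\,d\mu-2v\iint\log|t-s|\,d(\mu-\mu_v)\,d(\mu-\mu_v).$$
This identity also holds at $v=0$. Its right side is nonnegative, by Jensen's inequality and the positivity of logarithmic energy on signed measures of mass zero.

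Thus $M(v)=M_v(\mu_v)$ is a minimum of affine functions of $v$. It is concave and bounded near $0$. For $v>0$ it is locally Lipschitz, with $M'=-2J$ almost everywhere.

By (5.2) again, $M=2vJ+2\varphi_\infty-\log4\pi v$. Hence $I=-2v(M+\log4\pi v)$. It follows that $I\to0$ as $v\to0$, and that almost everywhere
$$\frac{dI}{dv}=-4\varphi_\infty-2.$$
Lerch's formula gives $\Phi'(x)=\log\gamma(x)+2x-1$. With (5.1), this shows $d\mathcal Z/dv=-2\varphi_\infty+\log4-2$. The two sides of the lemma therefore have the same derivative, and both vanish as $v\to0$. ∎

As a check on (5.1), $e^{2\varphi_\infty}/(4\pi v)$ tends to $1/\big(\pi\prod_j\gamma(a_j)\big)$ as $v\to0$, as the beta integral (6.3) requires. The function $\Psi$ printed in [K1, §2.3] exceeds the resulting unit-area regular part by $\log2$; we do not use it.

**Proof of Theorem A.** We have $\operatorname{Area}Y=4\pi(g-1)$ and $dv=g-1$. By Lemma 5.1,
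$$(1-g)c_0-\frac d6I(\varphi)=(1-g)\log\pi+d\log\mathcal E.$$
Proposition 4.1 now gives the formula. Covers branched over $0,1,\infty$ are defined over $\overline{\mathbb Q}$, so Lemma 2.1 gives the algebraicity. ∎

**Lemma 5.2.** Let $\tilde\varphi(t)=\varphi(t^k)+\log|kt^{k-1}|$, with $\varphi$ as in Lemma 5.1. Then
$$I(\tilde\varphi)=kI(\varphi)+k\big((1-a_1)^2-4v\big)\log k.$$

*Proof.* At $0$, $\infty$ and each $k$-th root of unity, the angle parameters are $ka_0$, $ka_\infty$ and $a_1$. The corresponding regular parts are $\varphi_0+\log k$, $\varphi_\infty+\log k$ and $\varphi_1+a_1\log k$.

The integral term of $I(\tilde\varphi)$ equals $k$ times that of $I(\varphi)$, minus $2kv\log k+2v(k-1)U(0)$. Use $2vU(0)=\varphi_0-\varphi_\infty$ and add the terms. ∎

## 6. Abelian covers

Let $G$ be abelian and $H=1$, with any number of branch points. By Kummer theory, the characters of $G$ form a group $\Lambda$ of vectors $\alpha\in(\mathbb Q/\mathbb Z)^{r+1}$ with sum zero. Here $G$ acts on $\prod_{j\le r}(t-p_j)^{-\alpha_j}$ through the character $\chi_\alpha$.

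Take representatives $0\le\alpha_j<1$ and write $|\alpha|=\sum_j\alpha_j$. Put
$$P_\alpha=\det\Big(\frac1\pi\int_{\mathbb C}t^k\,\bar t^{\,l}\prod_{j\le r}|t-p_j|^{-2\alpha_j}\,d^2t\Big)_{0\le k,l\le|\alpha|-2},$$
where an empty determinant is $1$.

For a vector $b\ge0$ congruent to $\alpha$ modulo $\mathbb Z^{r+1}$, let $V(b)$ be the space with basis
$$t^k\prod_{j\le r}(t-p_j)^{-b_j}\,dt,\qquad0\le k\le|b|-2.\tag{6.1}$$
It consists of the $\chi_\alpha$-eigenforms that have order at least $m_j(1-b_j)-1$ over each $p_j$ and are holomorphic elsewhere. In particular, $\Omega=\bigoplus_\alpha V(\alpha)$. Let $(\omega_k)$ be the resulting basis of $\Omega$, and declare it orthonormal for $(\,,)_0$.

**Proposition 6.1.** We have $\mathcal A\det\big(\frac1\pi\langle\omega_k,\omega_l\rangle_X\big)=\Pi$, where
$$\Pi=\frac1n\prod_jm_j^{n/(6m_j)}\prod_{\alpha\in\Lambda}\Big(P_\alpha\prod_{i<j\le r}|p_i-p_j|^{2\alpha_i\alpha_j}\Big).$$

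*Proof.* Take $S=f^{-1}\{p_1,\dots,p_r,\infty\}$. Choose the divisors and complements of Section 2 to be $G$-invariant. Put $L_{ij}=2\log|p_i-p_j|$ for distinct finite points, and $L_{ij}=0$ otherwise. Define
$$q(b)=\sum_jb_j\log(nm_j)-\sum_{i<j}b_ib_jL_{ij}.$$
Let $\operatorname{Gr}(b)$ be the Gram determinant of (6.1) in the inner product of Section 2.

*Step 1: the Gram determinants.* Suppose $\alpha\ne0$. The residue condition is then vacuous, so $V(b)$ realizes every $\chi_\alpha$-principal part with the allowed pole orders.

Increase $b_i$ by one. Up to a unimodular change of basis, this adjoins one form: the one with $k=0$ if $p_i$ is finite, and the one with largest $k$ if $i=\infty$. At each of the $n/m_i$ points over $p_i$, its new leading coefficient has squared modulus $m_i^2\exp(-\sum_jb_jL_{ij})$. Its squared distance from $V(b)$ is therefore $nm_i\exp(-\sum_jb_jL_{ij})$. By induction,
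$$\log\operatorname{Gr}(b)=q(b)-q(\alpha).$$

Now suppose $\alpha=0$ and all $b_j\ge1$. The principal parts of $V(b)$ form the hyperplane of total residue zero among the allowed invariant principal parts. Adjoin the principal part of $dt/t$ over $\infty$. The same induction, starting from $b=(0,\dots,0,1)$, gives Gram determinant $e^{q(b)}$ for the enlarged system. The adjoined vector has total residue $-n$, so its squared distance from the hyperplane is $n^2/|S|$.

In both cases, then,
$$\log\operatorname{Gr}(b)=q(b)+E(\alpha),\qquad E(\alpha)=\begin{cases}-q(\alpha),&\alpha\ne0,\\ \log(|S|/n^2),&\alpha=0.\end{cases}$$

*Step 2: the numbers $A(\sigma)$.* Given $\sigma\ne1$, choose $u=\prod_{j\le r}(t-p_j)^{c_j}$ with $|c|=0$, the class of $c$ in $\Lambda$, and $\varepsilon\ne1$. Write $V_D=\bigoplus_\alpha V(b(\alpha))$. Multiplication by $u$ sends the basis of $V(b)$ to that of $V(b-c)$, up to a root of unity. Hence
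$$\sum_\xi\xi\log\delta_\xi=\sum_\alpha\chi_\alpha(\sigma)\log\frac{\operatorname{Gr}(b(\alpha)-c)}{\operatorname{Gr}(b(\alpha))}.\tag{6.2}$$
Since $\chi_{\alpha-c}(\sigma)=\varepsilon\chi_\alpha(\sigma)$, the $E$-terms in (6.2) sum to $(\varepsilon^{-1}-1)\sum_\alpha\chi_\alpha(\sigma)E(\alpha)$.

For the $q$-terms, note that
$$q(b-c)-q(b)=\text{const}+\sum_ib_i\sum_jc_jL_{ij},$$
and that $\sum_jc_jL_{ij}=\log|u_p|^2$ for $p$ over $p_i$. The constant disappears in the character sum.

For $p$ over $p_i$, we have $m_i(1-b_i(\alpha))=1-\nu_p+k$ with $0\le k<m_i$. The integer $k$ depends only on the restriction of $\chi_\alpha$ to the stabilizer of $p$. So $\sum_\alpha\chi_\alpha(\sigma)b_i(\alpha)=0$ unless $\sigma p=p$. If $\sigma p=p$, then $\chi_\alpha(\sigma)=\varepsilon_p^{1-\nu_p+k}$, and
$$\sum_\alpha\chi_\alpha(\sigma)b_i(\alpha)=-\frac n{m_i^2}\sum_{k=0}^{m_i-1}k\,\varepsilon_p^{1-\nu_p+k}=\frac n{m_i}\cdot\frac{\varepsilon_p^{1-\nu_p}}{1-\varepsilon_p}.$$
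The $q$-terms therefore cancel the fixed-point sum in (2.1) exactly. What remains is
$$A(\sigma)=-2\log n-\sum_\alpha\chi_\alpha(\sigma)q(\alpha).$$

*Step 3: summation.* Since $q(0)=0$,
$$\sum_{\sigma\ne1}A(\sigma)=-2(n-1)\log n+\sum_\alpha q(\alpha).$$
We have $\sum_\alpha\alpha_j=\frac n2(1-1/m_j)$. By Riemann–Hurwitz, these numbers sum over $j$ to $g+n-1$. Thus (2.2) gives
$$\log\mathcal A=-(g+1)\log n+\frac n6\sum_j\frac{\log m_j}{m_j}+\sum_\alpha\sum_{i<j}\alpha_i\alpha_jL_{ij}.$$
Finally, different characters are $L^2$-orthogonal, so $\det\big(\frac1\pi\langle\omega_k,\omega_l\rangle_X\big)=n^g\prod_\alpha P_\alpha$. ∎

**Proof of Theorem B.** The finite branch points are $0$ and $1$, at distance one. We have $P_\alpha=1$ unless $|\alpha|=2$. In that case put $x_j=1-\alpha_j$. The complex beta integral gives
$$P_\alpha=\frac1\pi\int|t|^{2x_0-2}|t-1|^{2x_1-2}d^2t=\gamma(x_0)\gamma(x_1)\gamma(x_\infty).\tag{6.3}$$
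Apply Theorem A and Proposition 6.1, using $(g-1)/n=v$. ∎

**Corollary 6.2.** Let $X$ be an abelian cover of degree $n$ and genus $g\ge2$. Suppose its ramification indices are $m_0,m_\infty\ge1$ at $0,\infty$ and $m_1$ at every $k$-th root of unity, with no other branching. Then
$$\det\Delta_X=(g-1)\,\Pi\;k^{\frac23(g-1)-\frac{nk}6(1-1/m_1)^2}\;\mathcal E(km_0,m_1,km_\infty)^{nk}.$$

*Proof.* By uniqueness of the hyperbolic metric, the quotient metric is the pullback under $t\mapsto t^k$ of the $(km_0,m_1,km_\infty)$ metric. For that triple, $nkv=g-1$. Combine Propositions 4.1 and 6.1 with Lemmas 5.1 and 5.2. ∎

## 7. Proof of Theorem C

**(1) Fermat curves.** Here $\Lambda$ consists of all $N$-torsion triples with sum zero. In each coordinate, $a/N$ occurs in $N-1-a$ of the triples of Theorem B. This gives the formula.

As $N\to\infty$, we have $v\to\frac12$. Since $\Phi(\frac12)=-\zeta'(-1)-\frac1{12}\log2$,
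$$\log\mathcal E(N,N,N)\to6\zeta'(-1)-\tfrac14+\tfrac19\log2.$$
The logarithm of the Gamma product, divided by $N^2$, is a Riemann sum converging to
$$3\int_0^1(1-2x)\log\Gamma(x)\,dx=\tfrac12-6\zeta'(-1).$$
The limit follows because $g\sim N^2/2$.

**(2) The Fricke–Macbeath curve.** The group $PSL(2,8)$ acts with signature $(2,3,7)$ [M]. Each of its 63 involutions fixes $252/63=4$ points. By Riemann–Hurwitz, the quotient by a Sylow subgroup $C_2^3$ is a sphere with seven branch points. The normalizer $C_2^3\rtimes C_7$ permutes them cyclically, so we may take them to be the powers of $w=e^{2\pi i/7}$.

Then $\Lambda$ is a binary cyclic code of length 7 and dimension 3. Up to reflection, its nonzero words are supported on the seven translates of $\{0,1,2,4\}$. Each pair of points lies in two supports. The distance factor in $\Pi$ is therefore $\prod_{i<j}|w^i-w^j|=7^{7/2}$.

All seven periods equal
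$$P=\frac1\pi\int\frac{d^2t}{|(t-1)(t-w)(t-w^2)(t-w^4)|}.$$
For four concyclic points, let $c$ be the product of the diagonals and $k^2c$ the product of one pair of opposite sides. The flat metric in the integral is the double of a rectangle with sides $2\mathbf K(k)/\sqrt c$ and $2\mathbf K(\sqrt{1-k^2})/\sqrt c$. Here $c=4\sin\frac{2\pi}7\sin\frac{3\pi}7$, and $k$ is the stated modulus. So $P$ is the expression in parentheses in C(2). Corollary 6.2 gives
$$\det\Delta=\tfrac68\cdot2^{14/3}\cdot7^{7/2}\cdot7^{5/3}\,P^7\,\mathcal E(2,7,7)^{56}.$$

**(3) Bring's curve.** The group $S_5$ acts with signature $(2,4,5)$. A subgroup $C_5$ has $24/6=4$ fixed points, and its quotient is a sphere. Its normalizer $C_5\rtimes C_4$ permutes these points cyclically, with $C_4$ acting faithfully on $C_5$. So we may take the branch points to be $1,i,-1,-i$. Up to reflection, the nonzero elements of $\Lambda$ are the four rotations of $\frac15(1,2,4,3)$.

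The distance factor in $\Pi$ is $2^{36/5}$. The Möbius map sending $1,i,-1,-i$ to $0,\frac12,1,\infty$ shows that each period equals $2^{-9/5}P$, where
$$P=\frac1\pi\int|s|^{-2/5}\,|s-\tfrac12|^{-4/5}\,|s-1|^{-8/5}\,d^2s.$$
Corollary 6.2 gives
$$\det\Delta=\tfrac35\cdot5^{2/3}\cdot4^{-2/15}\,P^4\,\mathcal E(4,4,5)^{20}.$$
The Dotsenko–Fateev formula [DF] states that, for $0<x<1$ and convergent integrals with $a+c\notin\mathbb Z$,
$$\begin{aligned}\frac1\pi\int|s|^{2a}|s-1|^{2b}|s-x|^{2c}d^2s={}&\frac{\gamma(1+b)\gamma(1+a+c)}{\gamma(2+a+b+c)}\,{}_2F_1(-c,-1-a-b-c;-a-c;x)^2\\&+\frac{\gamma(1+a)\gamma(1+c)}{\gamma(2+a+c)}\,x^{2+2a+2c}\,{}_2F_1(-b,1+a;2+a+c;x)^2.\end{aligned}$$
Take $(a,b,c,x)=(-\frac15,-\frac45,-\frac25,\frac12)$ and use $\gamma(\frac75)=-\frac4{25}\gamma(\frac25)$. This gives C(3).

**(4) The curve $y^2=x^8+14x^4+1$.** Put $s=x^2+x^{-2}$. The function field is generated by $\sqrt{s+2}$, $\sqrt{s-2}$ and $\sqrt{s^2+12}$. In the coordinate $t=(s-2\sqrt3\,i)/(s+2\sqrt3\,i)$, the curve is a $C_2^3$-cover branched at $0$, $\infty$ and the cube roots of unity.

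The supports of the elements of $\Lambda$ are the even sets of cube roots, with or without the pair $\{0,\infty\}$. The distance factor is $3^{3/2}$. The three nontrivial periods equal
$$P=\frac1\pi\int\frac{d^2t}{|t(t^2+t+1)|}.$$
The period lattice of $dt/\sqrt{t(t^2+t+1)}$ is rhombic, with diagonals $4\mathbf K(\frac12)$ and $4\mathbf K(\frac{\sqrt3}2)$. The integral is half its covolume, so $P=\frac4\pi\mathbf K(\frac12)\mathbf K(\frac{\sqrt3}2)$. Corollary 6.2 gives
$$\det\Delta=\tfrac28\cdot2^{10/3}\cdot3^{3/2}\cdot3^{1/3}\,P^3\,\mathcal E(2,6,6)^{24}.\qquad∎$$

## 8. Low genus and comparison with known values

There are three quasiplatonic surfaces of genus two and eight of genus three; see the references in [K1, §6.4]. One is the curve of C(4). The other ten are the Klein quartic $y^7=t(t-1)^2$ and the curves
$$y^2=x^N-1\ \ (5\le N\le8),\qquad y^2=x^5-x,\qquad y^2=x^7-x,$$
$$y^3=x^4-x,\qquad y^3=x^4-1,\qquad y^4=x^4-1.$$
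For each of these nine curves, a suitable power of $x$ is an abelian three-point cover. Theorem B therefore applies to all ten.

The following two checks are independent of the proofs.

**The Bolza surface.** Here $\Lambda$ is generated by $(\frac18,\frac12,\frac38)$, and Theorem B gives
$$\det\Delta=2^{-4/3}\,\gamma(\tfrac18)^2\gamma(\tfrac38)^2\,\mathcal E(2,8,8)^8.$$
With $\mathcal Z\approx0.46250244$, this is approximately $4.722733$. Strohmaier and Uski [SU] computed $4.72273280\ldots$ from the spectrum.

**The Klein quartic.** Here $\Lambda$ is generated by $(\frac17,\frac27,\frac47)$, and Theorem B gives
$$\det\Delta=\frac{7\,[\Gamma(\frac17)\Gamma(\frac27)\Gamma(\frac47)]^6}{2^8\pi^9}\exp\Big(-1+\tfrac{38}3\zeta'(-1)+7\Phi(\tfrac17)-\tfrac73\Phi(\tfrac27)-7\Phi(\tfrac37)\Big).$$
Kalvin's formula in [K1] reduces to exactly this expression once the triplication formulas are used to remove its arguments of denominator 21.
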